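\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{question}{Question}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\wh}{\widehat}

\title{On Cunningham's bird with a one-point body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A bird in $\R^n$ is a continuously moving unit disc of dimension $n-1$. Its body is the centre of the disc, and its wings are all the other points. We prove the following for every $n\geq 2$.

\noindent
(1) The body can visit \emph{every} point of a given bounded set while the wings sweep an arbitrarily small volume. The motion can have modulus of continuity $C\exp(-c\log^\beta(1/t))$ for any $\beta<1/2$.

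\noindent
(2) If the path of the body is H\"older continuous, with any positive exponent, then the wings sweep almost every point that the body visits.

For $n=2$, the first statement removes the exceptional set from a recent theorem of Joseph, Keleti, K\"ok\'enyesi, M\'ath\'e and Schmidt.
\end{abstract}

\maketitle

\section{Introduction}

Cunningham's bird theorem \cite{Cu} says that a segment can be moved continuously in the plane so that a prescribed short subsegment (the body) passes over every point of a given bounded set, while the rest (the wings) sweeps an arbitrarily small area. Joseph, Keleti, K\"ok\'enyesi, M\'ath\'e and Schmidt \cite[Theorem 1.2]{JKKMS} recently shrank the body to a single point, but their body is allowed to miss a part of the given set, of area less than $\e$. This leaves open whether Cunningham's theorem itself holds for a one-point body. We prove that it does, in every dimension, and we show that such a motion is necessarily very irregular.

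Here is the setting.

\begin{definition}[Bird]
Let $n\geq 2$. A \emph{bird} is a continuous map $(q,\nu):[0,1]\to\R^n\times S^{n-1}$. At time $s$ it occupies the disc
$$D(s)=\{z\in\R^n: |z-q(s)|\leq 1,\ (z-q(s))\cdot\nu(s)=0\}.$$
The sets swept by the \emph{body} and by the \emph{wings} are
$$B=q([0,1]),\qquad W=\bigcup_{s\in[0,1]}\big(D(s)\setminus\{q(s)\}\big).$$
\end{definition}

\begin{remark}
The set $B$ is compact and $W$ is $\sigma$-compact. A segment with a marked point is contained in a segment centred at that point, so for $n=2$ it is no restriction to put the body at the centre.
\end{remark}

To measure the regularity of the body, let $N(r)$ be the least number of intervals $K$ that cover $[0,1]$ and satisfy $\operatorname{diam}q(K)\leq r$. If $q$ is $\alpha$-H\"older continuous, then $N(r)=O(r^{-1/\alpha})$ as $r\to0$.

We prove two theorems.

\begin{theorem}\label{existence}
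Let $S\subset\R^n$ be bounded, $\e>0$ and $0<\beta<1/2$. There is a bird with $S\subset B$ and $|W|<\e$. Moreover, for some $C,c>0$ and all $s\neq s'$,
\begin{equation}\label{modulus}
|q(s)-q(s')|+|\nu(s)-\nu(s')|\leq C\exp\Big(-c\log^\beta\frac{1}{|s-s'|}\Big).
\end{equation}
\end{theorem}

\begin{theorem}\label{holder}
If the body of a bird satisfies
\begin{equation}\label{test}
\int_0^{1/2}\frac{dr}{r\log (N(r)/r)}=\infty,
\end{equation}
then $|B\setminus W|=0$. In particular, this holds whenever $q$ is $\alpha$-H\"older continuous for some $\alpha>0$.
\end{theorem}

For $\beta=1$, the bound \eqref{modulus} is H\"older continuity. So Theorem \ref{existence} is false for $\beta=1$, and the motions of \cite[Theorem 1.2]{JKKMS} cannot be H\"older continuous once $2\e<|S|$. Theorem \ref{holder} assumes nothing about $\nu$ beyond continuity. We do not settle the range $1/2\leq\beta<1$.

\begin{remark}
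If the discs need not form a continuous family, one is in the classical setting of Nikodym sets. These were constructed by Nikodym \cite{Ni} and Davies \cite{Da} in the plane, and by Falconer \cite{Fa} for punctured hyperplanes in $\R^n$. Chang and Cs\"ornyei \cite{CC} moved a segment continuously within a null set by deleting one point at each moment, where the deleted point need not vary continuously. Their method is the basis of \cite{JKKMS}. The bird theorems of \cite{Cu,JKKMS} are planar, and we know of no earlier result on the modulus of continuity of a one-point bird.
\end{remark}

Both proofs use topological degree on vertical lines, which we recall next.

\subsection{Signed crossings}
Put $k=n-1$ and write $\R^n=\R^k\times\R$. Suppose the disc lies in the graph of an affine function $a_s:\R^k\to\R$. Above a fixed $x\in\R^k$ we see the moving point $s\mapsto a_s(x)$. Counted with signs, it crosses each height between its initial and final positions exactly once. We use this in the following form.

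\begin{lemma}\label{crossing}
Let $y:[s_0,s_1]\to\R$ be continuous and let $y(s_0)<h\leq y(s_1)$. Then $y$ takes the value $h$. If $y$ is piecewise affine, it takes this value on a closed piece on which it is strictly increasing.
\end{lemma}

\begin{proof}
Consider the first time at which $y\geq h$, and the piece through which $y$ arrives there.
\end{proof}

Signed counts on slices were used by Fu and Gan \cite{FG} to show that regular Kakeya sets have positive measure. Here the slices are lines, and we use the count to control both the body and the wings.

We now outline the arguments. For Theorem \ref{existence}, we confine the body to smaller and smaller windows and let it slide during pauses of the motion, as in \cite{JKKMS}. To shrink a window we use a Perron tree \cite{Pe} whose triangles are joined by translations, in the spirit of the zigzags of \cite{CC}. The new point is a choice of signs. When a part of the motion loses $x$ from its window, it moves above $x$ in the direction opposite to the net displacement. By Lemma \ref{crossing}, every height is then crossed by a part that keeps $x$, so no point is ever lost. The same signs keep the volume swept inside the windows, counted with multiplicity, bounded throughout the construction. This leads to \eqref{modulus}.

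For Theorem \ref{holder}, the case $\alpha>1/n$ is trivial because $|B|=0$. The theorem concerns bodies such as the Hilbert curve, which fill volume. While the body stays in a ball of radius $r$, the wings sweep the nearby region between any two positions of the disc, apart from what lies above that ball. If $N(r)$ grows polynomially, then near almost every point of $B$ this region has thickness at least a power of $r$. At a single scale, the classical maximal estimate for such thin regions loses a logarithm and gives no contradiction. We recover the logarithm by averaging over many scales.

Section \ref{constructionsec} contains the proof of Theorem \ref{existence}, and Section \ref{holdersec} that of Theorem \ref{holder}. In Section \ref{othersec} we show that $\e$ cannot be replaced by $0$, and we apply the method to Nikodym sets with cusps.

\vspace{3mm}
\noindent
\textbf{Notation.}\quad Throughout, $k=n-1$. We write $X\lesssim Y$ if $X/Y$ is bounded in terms of $n$; other dependencies appear as subscripts. Balls are closed, and $|\cdot|$ denotes Lebesgue measure in the relevant dimension.

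\section{A bird that visits every point}\label{constructionsec}

Let $\Sigma_0\subset\R^k$ be a regular simplex of volume $1$ centred at the origin. It has $n$ vertices. Let $\cA$ be the space of affine functions on $\R^k$, with norm $\|f\|=\max_{\Sigma_0}|f|$. Set $\lambda=1-1/n\geq 1/2$.

A \emph{window} is a positive homothetic copy $\Sigma$ of $\Sigma_0$ contained in $\Sigma_0$. If its ratio is $\rho$ and $b_1,\dots,b_n\in\cA$ are its barycentric coordinates, then
$$|\Sigma|=\rho^k,\qquad \int_\Sigma b_i=\frac{|\Sigma|}{n},\qquad \|b_i\|\leq\frac1\rho.$$
For $0\leq t<1$, the set $\Sigma\cap\{b_i\geq t\}$ is a window of ratio $(1-t)\rho$.

\begin{definition}[Move]
A \emph{move} is a triple $e=(a,f,\Sigma)$, where $a,f\in\cA$, $\Sigma$ is a window, and the \emph{increment} $f\neq0$ does not change sign on $\Sigma$. Its \emph{track} is the segment from $a$ to $a+f$ in $\cA$. For $X\subset\Sigma_0$ we put
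$$e[X]=\{(x,a(x)+\theta f(x)):x\in X,\ 0\leq\theta\leq1\}.$$
The \emph{mass} of $e$ is $\mu(e)=|e[\Sigma]|=\int_\Sigma|f|$.

A \emph{refinement} of $e$ is a finite sequence of moves $e_i$, with windows $\Sigma_i\subset\Sigma$, whose tracks form a path from $a$ to $a+f$ and which satisfy
$$e[\Sigma]\subset\bigcup_i e_i[\Sigma_i].$$
Its \emph{waste} is $|\bigcup_i e_i[\Sigma\setminus\Sigma_i]|$.
\end{definition}

The window is where the body is allowed to be during a move. The next lemma is the basic way of shrinking it.

\begin{lemma}\label{perron}
Let $e=(a,hb,\Sigma)$, where $h\neq0$ and $b$ is a barycentric coordinate of a window $\Sigma$ of ratio $\rho$. For each integer $D\geq1$, the move $e$ has a refinement with fewer than $2^{D+1}$ moves such that:
\begin{enumerate}
\item[(i)] every track lies within $2|h|/(nD)$ of the track of $e$;
\item[(ii)] the waste is at most $5\mu(e)/D$, and the total mass is at most $(1+1/D)\mu(e)$;
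\item[(iii)] every window has ratio at least $\lambda\rho$, and the moves with ratio exactly $\lambda\rho$ have total mass at least $\mu(e)/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
By reflection we may take $h>0$. Put $\Delta=1/(nD)$, so that $h\Delta|\Sigma|=\mu(e)/D$. For $0\leq j\leq D$, let
$$g_j=b-j\Delta,\qquad \Sigma^j=\Sigma\cap\{g_j\geq0\}.$$
A \emph{piece of stage $j$} will be a segment in $\cA$ with increment $2^{-j}hg_j$. The track of $e$ is the piece of stage $0$. For $j<D$, we use the identity
$$2^{-j}hg_j=2^{-j}h\Delta+2\cdot2^{-j-1}hg_{j+1}$$
to replace each piece of stage $j$ by a \emph{lift}, followed by two pieces of stage $j+1$. The lift is a move with constant increment $2^{-j}h\Delta$ and window $\Sigma^j$, and it is not modified again. At the end, the pieces of stage $D$ become moves with window $\Sigma^D$. There are $2^{D+1}-1$ moves in all.

Since $\Delta+\theta g_{j+1}=\theta g_j+(1-\theta)\Delta$, replacing a piece of stage $j$ produces a path within $2^{-j}h\Delta$ of it. Summing over the later stages gives
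\begin{equation}\label{drift}
\text{all descendants of a piece of stage $j$ lie within $2^{1-j}h\Delta$ of that piece.}
\end{equation}
The case $j=0$ is (i).

Fix $x\in\Sigma$. If $x\in\Sigma^D$, then every window contains $x$, and the increments at $x$ are nonnegative with sum $hb(x)$. So the moves cover $e[\{x\}]$, and there is no waste above $x$.

Otherwise, let $j\geq1$ be the least index with $g_j(x)<0$. Then $-\Delta\leq g_j(x)<0$. The moves whose windows contain $x$ are exactly the lifts created at stages $0,\dots,j-1$. Consider the intermediate path formed by these lifts and the $2^j$ pieces of stage $j$. Above $x$ it goes from $a(x)$ to $a(x)+hb(x)$. It begins with a lift, and it decreases on every piece of stage $j$. By Lemma \ref{crossing}, these lifts cover $e[\{x\}]$. Their increments add up to
$$jh\Delta\leq hb(x)+h\Delta.$$
All the other moves descend from pieces of stage $j$. By \eqref{drift}, above $x$ they sweep a set of length at most
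$$2^j\big(2^{-j}h\Delta+2\cdot2^{1-j}h\Delta\big)=5h\Delta.$$
Thus we have a refinement, and integrating the last two bounds over $\Sigma$ gives (ii).

Finally, $\Sigma^D$ is the smallest window, and it has ratio $\lambda\rho$. The moves with this window have total mass $h\int_{\Sigma^D}(b-1/n)=\lambda^n\mu(e)\geq\mu(e)/4$. This is (iii).
\end{proof}

\begin{lemma}\label{round}
Let $e$ be a move whose window has ratio $\rho$. Let $D\geq8$ be an integer, let $0<\tau\leq1$, and put $M=\lceil2n\rho^{-n}/\tau\rceil$. Then $e$ has a refinement of each of the following types.
\begin{enumerate}
\item[(A)] The window is unchanged, the waste is $0$, and the total mass is $\mu(e)$.
\item[(B)] All ratios are at least $\lambda\rho$, the waste is at most $5\mu(e)/D$, and the total mass is at most $(1+1/D)\mu(e)$. The moves with ratio greater than $\lambda\rho$ have total mass at most $\frac78\mu(e)$.
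\item[(C)] All ratios equal $\lambda\rho$, the waste is at most $\mu(e)$, and the total mass is at most $2n\mu(e)$.
\end{enumerate}
In each case there are at most $nM2^{D+1}$ moves. Each has mass at most $\mu(e)/2$, and its track lies in a ball of radius $\tau\mu(e)$ centred on the track of $e$.
\end{lemma}

\begin{proof}
Write $e=(a,f,\Sigma)$ and cut it into $M$ equal moves with window $\Sigma$. This is (A). Write $f/M=\sum_i h_ib_i$. The nonzero $h_i$ have a common sign, so
\begin{equation}\label{hsum}
\sum_i|h_i|=n\rho^{-k}\mu(e)/M.
\end{equation}

For (B), split each of the $M$ moves into successive moves with window $\Sigma$ and increments $h_ib_i$, omitting zero terms. This creates no waste and preserves the total mass. Now apply Lemma \ref{perron} to each of them, and note that $1+\frac1D-\frac14\leq\frac78$.

For (C), observe that the $n$ windows $\Sigma\cap\{b_i\geq1/n\}$ cover $\Sigma$. Traverse each of the $M$ tracks $2n-1$ times, alternately forwards and backwards, using only these windows and using each of them at least once. Everything swept above $\Sigma$ lies in $e[\Sigma]$.

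In all three cases, the path replacing one of the $M$ moves stays within $2\rho^{-1}\sum_i|h_i|$ of its starting point. By \eqref{hsum}, this is at most $\tau\mu(e)$. Each new move has mass at most $\frac98\mu(e)/M$, and $M\geq4$.
\end{proof}

Iterating Lemma \ref{round} gives a version of Theorem \ref{existence} for hyperplanes above $\Sigma_0$.

\begin{prop}\label{simplex}
Let $\e>0$ and $0<\beta<1/2$. There are maps $s\mapsto a_s\in\cA$ and $s\mapsto p(s)\in\Sigma_0$ on $[0,1]$, with a modulus of continuity as in \eqref{modulus}, such that
\begin{equation}\label{cover}
\Sigma_0\times[0,1]\subset\{(p(s),a_s(p(s))):s\in[0,1]\}
\end{equation}
and
\begin{equation}\label{small}
\big|\{(x,a_s(x)):s\in[0,1],\ x\in\Sigma_0\setminus\{p(s)\}\}\big|<\e.
\end{equation}
\end{prop}

\begin{proof}
Define $\gamma>0$ by $1/\beta=2+2\gamma$. For a large number $A\geq8$ and $T=0,1,2,\dots$, put
$$D_T=\lceil A(T+1)^{1+\gamma}\rceil,\qquad \tau_T=D_T^{-2}.$$
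Let $R_T$ be the least integer with $(7/8)^{R_T}\leq1/D_T$, so that $R_T\lesssim\log D_T$. The sum $\sigma=\sum_T1/D_T$ tends to $0$ as $A\to\infty$. We assume $\sigma\leq1$.

\smallskip
\noindent\emph{The moves.}
We begin with the single move $e_0=(0,1,\Sigma_0)$, which has mass $1$. The construction proceeds in levels $T=0,1,2,\dots$, and level $T$ consists of $R_T+1$ rounds. In each round we replace every current move by a refinement from Lemma \ref{round}, with $D=D_T$ and $\tau=\tau_T$. We call the new moves its children.

During level $T$, a move is \emph{large} if its ratio exceeds $\lambda^{T+1}$. Moves that are not large receive type (A). Large moves receive type (B) in the first $R_T$ rounds and type (C) in the last round. By induction, all ratios lie in $(\lambda^{T+1},\lambda^T]$ at the start of level $T$, in $(\lambda^{T+2},\lambda^T]$ during it, and in $(\lambda^{T+2},\lambda^{T+1}]$ at its end.

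Let $m_T$ be the total mass at the start of level $T$. After $i\leq R_T$ rounds, the large moves have total mass at most $(7/8)^im_T$. So the rounds of type (B) add mass at most $8m_T/D_T$ and have total waste at most $40m_T/D_T$. The last round adds mass at most $2nm_T/D_T$ and has waste at most $m_T/D_T$. Since $\sigma\leq1$, we conclude that
\begin{equation}\label{totals}
\text{the total mass is always }\lesssim1,\qquad\text{the sum of all wastes is }\lesssim\sigma.
\end{equation}

The mass of a child is at most half that of its parent, and $\tau_T$ is nonincreasing. Hence, if $e$ is created during level $T$, then
\begin{equation}\label{descend}
\text{the tracks of all descendants of $e$ lie within $2\tau_T\mu(e)$ of the track of $e$.}
\end{equation}
Also, at the end of level $T$, every window and every track has diameter $\lesssim\lambda^T$, and every mass is at most $2^{-T}\leq\lambda^T$.

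\smallskip
\noindent\emph{The motion.}
Assign the time interval $I_{e_0}=[0,1]$ to $e_0$. If $e$ has $L$ children, divide $I_e$ into $2L+1$ equal closed intervals. Assign the even-numbered ones to the children, in order, and call the others \emph{pauses}.

After each round we define a continuous path $(a_s,p(s))$. On the interval of a current move $e$, the function $a_s$ runs along the track of $e$ at constant speed, and $p(s)$ is the centre of the window of $e$. On a pause, $a_s$ is constant and $p(s)$ is affine in $s$. In each round we leave the path unchanged on earlier pauses and at the endpoints of each $I_e$. Together with continuity, this determines it on the new pauses.

On $I_e$, all later paths have $p(s)$ in the window of $e$, by convexity, and have $a_s$ as close to the track of $e$ as in \eqref{descend}. So the paths converge uniformly. From now on $(a_s,p(s))$ denotes the limit, which has the same two properties.

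\smallskip
\noindent\emph{Proof of \eqref{cover}.}
Let $(x,y)\in\Sigma_0\times[0,1]=e_0[\Sigma_0]$. By the definition of a refinement, there is a sequence $e_0,e_1,\dots$ of successive children, with windows $\Sigma_0\supset\Sigma_1\supset\cdots$, such that $(x,y)\in e_r[\Sigma_r]$ for all $r$. Take $s\in\bigcap_rI_{e_r}$. The windows shrink to $x$, so $p(s)=x$. The tracks shrink to $a_s$, so $a_s(x)=y$.

\smallskip
\noindent\emph{Proof of \eqref{small}.}
The pauses contribute countably many hyperplanes, which form a null set. Any other time $s$ lies in the intervals of a sequence $e_0,e_1,\dots$ of successive children, whose windows $\Sigma_r$ shrink to $p(s)$. If $x\in\Sigma_0\setminus\{p(s)\}$, then $x\in\Sigma_{r-1}\setminus\Sigma_r$ for some $r\geq1$. Suppose that $e_r$ is created during level $T$. By \eqref{descend}, the point $(x,a_s(x))$ is within vertical distance $2\tau_T\mu(e_r)$ of the set
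$$e_r[\Sigma_{r-1}\setminus\Sigma_r].$$
The union of these sets, over all moves and all rounds, has measure at most the sum of all wastes. Each set meets a vertical line in an interval, and $|\Sigma_0|=1$. So thickening it adds measure at most $4\tau_T\mu(e_r)$. By \eqref{totals}, the left side of \eqref{small} is
$$\lesssim\sigma+\sum_T(R_T+1)\tau_T\lesssim\sigma.$$
We fix $A$ so large that \eqref{small} holds.

\smallskip
\noindent\emph{The modulus of continuity.}
During level $T$, the number $M$ in Lemma \ref{round} satisfies $\log M\lesssim T+\log D_T\lesssim D_T$. So the number $L$ of children of a move satisfies $\log(2L+1)\lesssim D_T$. At the end of level $T$, the move intervals and the pauses created so far partition $[0,1]$ into intervals of length at least some $\ell_T$, where
$$\log\frac1{\ell_T}\lesssim\sum_{t\leq T}D_t\log D_t\lesssim_{A,\gamma}(T+1)^{1/\beta}.$$
On a move interval, $(a_s,p(s))$ oscillates by $\lesssim\lambda^T$. On a pause its speed is $\lesssim1/\ell_T$. Therefore $|s-s'|\leq\lambda^T\ell_T$ implies
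$$\|a_s-a_{s'}\|+|p(s)-p(s')|\lesssim\lambda^T.$$
Taking $T$ to be a small multiple of $\log^\beta(1/|s-s'|)$ gives the required modulus.
\end{proof}

It remains to keep the disc above $\Sigma_0$.

\begin{proof}[Proof of Theorem \ref{existence}]
Choose $r_0$ so that $\Sigma_0$ contains the ball of radius $3r_0$ about the origin, and let $U\subset\R^k$ be the concentric ball of radius $r_0$. Choose $r_1\leq r_0$ so small that a translate of $r_1S$ lies in $U\times[0,1]$. Apply Proposition \ref{simplex} with $\e r_1^n$ in place of $\e$.

Divide $[0,1]$ into finitely many closed intervals $K$ with $\operatorname{diam}p(K)\leq r_0$. During $K$, we use the disc of radius $r_1$ in the graph of $a_s$ whose centre lies above
$$c(s)=\begin{cases}p(s)&\text{if }p(K)\cap U\neq\emptyset,\\ 0&\text{otherwise.}\end{cases}$$
In both cases the punctured disc lies above $\Sigma_0\setminus\{p(s)\}$. By \eqref{cover}, the centre visits all of $U\times[0,1]$.

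Between consecutive intervals, insert a period in which the hyperplane is fixed and the disc slides within it at constant speed. These finitely many slides make the motion continuous and sweep a null set. After rescaling time, they affect only the constants in \eqref{modulus}. Dilating by $1/r_1$ and translating gives the bird.
\end{proof}

\section{Birds with a H\"older continuous body}\label{holdersec}

Let $\phi$ be the indicator function of the shell $\{x\in\R^k:1\leq|x|\leq2\}$. Let $\psi\geq0$ be an even Schwartz function on $\R$ such that $\psi\geq1$ on $[-1,1]$ and $\wh\psi$ is supported in $[-1,1]$. Given integers $n_j\geq j\geq1$, put
$$\phi_j(x)=2^{jk}\phi(2^jx),\qquad\psi_j(u)=2^{n_j}\psi(2^{n_j}u).$$
For a slope $m\in\R^k$ and $f\in L^2(\R^n)$, define
$$A_{j,m}f(z)=\int_{\R}\int_{\R^k}f\big(z+(x,m\cdot x+u)\big)\phi_j(x)\psi_j(u)\,dx\,du.$$
This function is continuous in $(z,m)$. Up to a constant, it is an average of $f$ at distance about $2^{-j}$ from $z$, over a slab of slope $m$ and thickness about $2^{-n_j}$.

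For a single $j$, the next lemma is a form of the classical $L^2$ bound for the Nikodym maximal function, due to C\'ordoba \cite{Co} in the plane. We adapt the Fourier-analytic proof of such bounds (see \cite{Bo}). The gain comes from orthogonality between different scales that share the same slope.

\begin{lemma}\label{maximal}
Let $J$ be a finite set of positive integers with $\sum_{j\in J}1/n_j\leq2$, and set
$$\cM f(z)=\sup_{|m|\leq1}\Big|\sum_{j\in J}\frac1{n_j}A_{j,m}f(z)\Big|.$$
Then $\|\cM f\|_2\lesssim\|f\|_2$.
\end{lemma}

\begin{proof}
By density, we may assume that $\wh f$ is bounded and has compact support. Write the frequency variable as $(\xi,\eta)\in\R^k\times\R$. The operator $A_{j,m}$ has multiplier
$$\wh\phi\big(2^{-j}(\xi+\eta m)\big)\,\wh\psi(2^{-n_j}\eta).$$
Let $f_l$ and $f_{<l}$ be the Fourier projections of $f$ to $\{2^l\leq|\eta|<2^{l+1}\}$ and $\{|\eta|<2^l\}$. Since $A_{j,m}f_l=0$ for $l>n_j$, we have
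$$\sum_{j\in J}\frac1{n_j}A_{j,m}f=\sum_{j\in J}\frac1{n_j}A_{j,m}f_{<j}+\sum_{i\geq0}G_i(\cdot,m),$$
where
$$G_i(z,m)=\sum_{j\in J:\,n_j\geq i+j}\frac1{n_j}A_{j,m}f_{i+j}(z).$$

We first treat the low frequencies. Let $\chi$ be a Schwartz function on $\R$ with $\wh\chi=1$ on $[-1,1]$. Then $f_{<j}$ equals its convolution in the last variable with $2^j\chi(2^j\cdot)$. The function $\chi^*(t)=\sup_{|t'-t|\leq2}|\chi(t')|$ is integrable, and $|m\cdot x|\leq2^{1-j}$ for $|m|\leq1$ and $x$ in the support of $\phi_j$. Hence
$$\sup_{|m|\leq1}|A_{j,m}f_{<j}(z)|\leq\iiint|f_{<j}(z+(x,v))|\,2^j\chi^*(2^j(u-v))\,\phi_j(x)\psi_j(u)\,dx\,du\,dv.$$
By Minkowski's inequality, the right side has $L^2$ norm $\lesssim\|f\|_2$. Since $\sum_{j\in J}1/n_j\leq2$, the low frequencies contribute $\lesssim\|f\|_2$ in total.

Now fix $i\geq0$, and let $m$ range over all of $\R^k$. The dependence of $A_{j,m}f_{i+j}(z)$ on $m$ is through the exponentials $e^{2\pi\sqrt{-1}\,\eta x\cdot m}$, with $|\eta|\leq2^{i+j+1}$ and $|x|\leq2^{1-j}$. So the Fourier transform of $G_i(z,\cdot)$ is supported in the ball of radius $2^{i+2}$. Bernstein's inequality gives
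$$\sup_m|G_i(z,m)|^2\lesssim2^{ik}\int_{\R^k}|G_i(z,m)|^2\,dm.$$
We integrate in $z$ and apply Plancherel's theorem. The terms of $G_i$ have disjoint supports in $\eta$. For $|\eta|\geq2^{i+j}$, we have
$$\int_{\R^k}\big|\wh\phi\big(2^{-j}(\xi+\eta m)\big)\big|^2\,dm=\Big(\frac{2^j}{|\eta|}\Big)^k\|\phi\|_2^2\lesssim2^{-ik}.$$
It follows that
\begin{equation}\label{onepiece}
\big\|\sup_m|G_i|\big\|_2^2\lesssim\sum_{j\in J:\,n_j\geq i+j}\frac{\|f_{i+j}\|_2^2}{n_j^2}.
\end{equation}

To sum in $i$, put
$$V(i)=\sum_{j\in J:\,n_j\geq i}\frac1{n_j^2}.$$
Then $V$ is nonincreasing, and $\sum_{i\geq0}V(i)=\sum_{j\in J}(n_j+1)/n_j^2\leq4$. Below, we sum only over indices at which $V>0$, since the other terms vanish. By Cauchy--Schwarz, \eqref{onepiece} and the substitution $l=i+j$,
\begin{align*}
\Big(\sum_i\big\|\sup_m|G_i|\big\|_2\Big)^2
&\lesssim\sum_i\frac1{V(i)}\sum_{j\in J:\,n_j\geq i+j}\frac{\|f_{i+j}\|_2^2}{n_j^2}\\
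&\leq\sum_l\frac{\|f_l\|_2^2}{V(l)}\sum_{j\in J:\,n_j\geq l}\frac1{n_j^2}\leq\|f\|_2^2.\qedhere
\end{align*}
\end{proof}

For $z\in\R^n$ and $m\in\R^k$, consider the slabs
$$P_j(z,m)=\{z+(x,m\cdot x+u):2^{-j}\leq|x|\leq2^{1-j},\ |u|\leq2^{-n_j}\}.$$

\begin{prop}\label{density}
Suppose $\sum_j1/n_j=\infty$. Let $F\subset\R^n$ be compact and $c>0$. Let $F'$ be the set of $z\in F$ for which there is a slope $|m|\leq1$ such that
\begin{equation}\label{hole}
|P_j(z,m)\setminus F|\geq c\,|P_j(z,m)|
\end{equation}
for all sufficiently large $j$. Then $F'$ has measure zero.
\end{prop}

\begin{proof}
Fix $j_0$, and let $F'_{j_0}$ be the set of $z\in F$ for which some $|m|\leq1$ satisfies \eqref{hole} for all $j\geq j_0$. It suffices to show that $F'_{j_0}$ is null.

Given $j_1\geq j_0$, choose $J=\{j_1,\dots,j_2\}$ with $1\leq\sum_{j\in J}1/n_j\leq2$. Let $f$ be the indicator function of
$$E_{j_1}=\{z:0<\operatorname{dist}(z,F)\leq5\cdot2^{-j_1}\}.$$
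For $z\in F$, $|m|\leq1$ and $j\in J$, we have $P_j(z,m)\setminus F\subset E_{j_1}$. Thus \eqref{hole} implies $\cM f\gtrsim c$ on $F'_{j_0}$. By Lemma \ref{maximal}, the outer measure of $F'_{j_0}$ is $\lesssim c^{-2}|E_{j_1}|$. The sets $E_{j_1}$ are bounded and decrease to the empty set, so this tends to $0$ as $j_1\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}]
Suppose that $|B\setminus W|>0$. Divide $[0,1]$ into finitely many closed intervals on each of which $\nu$ stays within angle $\pi/4$ of a fixed vector. For one of them, say $I$, there is a compact set $F\subset q(I)\setminus W$ with $|F|>0$. After a rotation, for $s\in I$ the disc $D(s)$ lies in the graph of an affine function $a_s$. This function depends continuously on $s$, and its slope has norm at most $1$. Write $q(s)=(p(s),a_s(p(s)))$.

Set
$$r_j=2^{-j-3},\qquad n_j=j+\lceil\log_2N(r_j)\rceil.$$
For $r_{j+1}\leq r\leq r_j$ we have $N(r)/r\geq2^{n_j}$. So this range contributes at most $1/n_j$ to the integral in \eqref{test}, and therefore $\sum_j1/n_j=\infty$.

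For each $j$, cover $I$ by at most $N(r_j)$ closed intervals $K\subset I$ with $\operatorname{diam}q(K)\leq r_j$. For each $K$, choose a ball $U_K\subset\R^k$ of radius $r_j$ that contains $p(K)$, and put
$$H_K=\max\{|a_s(x)-a_{s'}(x)|:s,s'\in K,\ x\in U_K\}.$$
By Fubini's theorem, $|q(K)|\leq|U_K|H_K$. Call $K$ \emph{thin} if $H_K<2^{1-n_j}$. The images of the thin intervals of the $j$th cover have total measure
$$\lesssim N(r_j)2^{-n_j}\leq2^{-j}.$$
By the Borel--Cantelli lemma, almost every $z\in F$ lies in such an image for only finitely many $j$.

Fix such a point $z=q(s)$ with $s\in I$, and let $m$ be the slope of $a_s$. Let $j\geq3$ be large, and let $K$ be an interval of the $j$th cover containing $s$. Since $K$ is not thin, there are $s'\in K$ and $x_0\in U_K$ with
$$|a_{s'}(x_0)-a_s(x_0)|\geq2^{-n_j}.$$
Suppose that the difference is positive; the other case is symmetric. Because $a_{s'}-a_s$ is affine, it is at least $2^{-n_j}$ on a half-space whose boundary passes through $x_0$. Since $|x_0-p(s)|\leq2^{-j-2}$, this half-space contains a proportion $\gtrsim1$ of the shell
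$$\{x:2^{-j}\leq|x-p(s)|\leq2^{1-j}\}.$$

Let $x$ lie in both the half-space and the shell, and let $0<u\leq2^{-n_j}$. By Lemma \ref{crossing}, there is a time $s''$ between $s$ and $s'$ with $a_{s''}(x)=a_s(x)+u$. As $|p(s'')-p(s)|\leq r_j$, we have
$$0<|x-p(s'')|\leq3\cdot2^{-j}.$$
So $(x,a_s(x)+u)$ belongs to $D(s'')\setminus\{q(s'')\}\subset W$, and hence does not belong to $F$.

We have verified \eqref{hole}, with $c$ depending only on $n$, for almost every $z\in F$ and all large $j$. Proposition \ref{density} gives $|F|=0$, a contradiction.

Finally, if $q$ is H\"older continuous, then $\log(N(r)/r)=O(\log(1/r))$, and \eqref{test} holds.
\end{proof}

\section{Other results related to birds}\label{othersec}

We close with two further applications of these arguments.

\subsection{The size of the wings}

The wings in Theorem \ref{existence} cannot sweep a null set, or even a meagre one.

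\begin{prop}
For any bird, if $O\subset\R^n$ is open and $|B\cap O|>0$, then $W\cap O$ has nonempty interior.
\end{prop}

\begin{proof}
Choose a compact set $O'\subset O$ with $|B\cap O'|>0$. For each small $r$, there is an interval $K$ on which $\nu$ is almost constant, with $\operatorname{diam}q(K)\leq r$ and $|q(K)\cap O'|>0$. Use coordinates as in the proof of Theorem \ref{holder}. The set $q(K)$ does not lie in a hyperplane, so $a_s\neq a_{s'}$ for some $s,s'\in K$. The region strictly between their graphs, above $\{2r<|x-p(s)|<3r\}$, is open and nonempty. It lies in $W$ by Lemma \ref{crossing}, and in $O$ if $r$ is small enough.
\end{proof}

\subsection{Nikodym sets with cusps}

Nikodym \cite{Ni} constructed a planar set of positive measure each of whose points is the endpoint of an open segment in the complement. By the Lebesgue density theorem, the segments cannot be replaced by triangles. Proposition \ref{density} shows that they cannot be replaced by cusps of any finite order either.

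\begin{prop}
Let $\omega:(0,1)\to(0,1)$ be nondecreasing, with
$$\int_0^{1/2}\frac{dt}{t\log\big(1/(t\omega(t))\big)}=\infty;$$
for example, let $\omega(t)=t^\kappa$ for any $\kappa\geq1$. Let $F\subset\R^2$ be measurable. Suppose that each $z\in F$ is the vertex of an isometric copy of a cusp
$$\{(t,y):0<t<\delta_z,\ |y|\leq\omega(t)\},\qquad 0<\delta_z\leq1,$$
that is disjoint from $F$. Then $|F|=0$.
\end{prop}

\begin{proof}
By inner regularity, we may assume that $F$ is compact. Put
$$n_j=j+1+\big\lceil\log_2\big(1/\omega(2^{-j-1})\big)\big\rceil.$$
The range $2^{-j-2}\leq t\leq2^{-j-1}$ contributes at most $1/(n_j-1)$ to the integral, so $\sum_j1/n_j=\infty$.

Suppose that the axis of the cusp at $z$ has slope $|m|\leq1$. Consider the half of $P_j(z,m)$ towards which the cusp opens. In the coordinates of the cusp, its points satisfy
$$2^{-j-1}\leq t\leq5\cdot2^{-j},\qquad |y|\leq2^{-n_j}\leq\omega(t).$$
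So \eqref{hole} holds with $c=1/2$ for all large $j$, and such points $z$ form a null set. Exchanging the coordinates handles the remaining points.
\end{proof}

Theorems \ref{existence} and \ref{holder} show that a one-point bird can have $\log N(r)=O(\log^{\kappa}(1/r))$ for every $\kappa>2$, but not for $\kappa=1$. We do not know the critical exponent.

\begin{question}
Is Theorem \ref{existence} true for every $\beta<1$?
\end{question}

\end{document}
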